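\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cf#1{\mathbf{1}\{#1\}}
\def\dd{\mathrm{d}}
\def\Reals{\mathbb{R}}
\def\mean{\mathsf{E}}
\def\pr{\mathsf{P}}
\def\rx{\varepsilon}
\def\tail{\overline\Pi}
\def\norm#1{\|#1\|}
\def\dunif{\mathrm{Unif}}

\begin{document}
\begin{center}
  {\large\bf Exact sampling of the first passage event of any L\'evy
  process\\ with transition densities}\\[1.5ex]
  Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  We give a single procedure that samples exactly the first passage event
  of every real L\'evy process with transition densities, across one or
  two arbitrary absolutely continuous boundaries. The process may have
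  unbounded variation, a Gaussian part and any drift, and it may creep.
  The boundaries need not be monotone. The procedure rests on a formula
  that expresses the density of the creeping time through straight
  boundaries only. It stops with probability one, and we show that in
  this generality no procedure can have finite expected running time. We
  also show that neither of the two absolute continuity assumptions can
  be dropped.
\end{abstract}

\section{Introduction}
The first passage event of a L\'evy process consists of the time at which
the process first crosses a boundary and its positions just before and at
that time. If the L\'evy measure is infinite, the path cannot be followed
jump by jump, and the distribution of the event is seldom known. It is
then not evident that the event can be sampled exactly, that is, without
error and in finitely many steps.

Chi \cite[Theorem 4.1]{chi} showed that this can be done for a
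subordinator and a regular non-increasing boundary, provided the
subordinator, apart from a compound Poisson term, is obtained by
truncation and exponential tilting from a ``carrier'' whose passage event
can already be sampled. He extended the method to differences of such
subordinators, for a constant level if the drift is non-positive and for
a fixed interval if it is zero. With positive drift the iteration need not
stop, because the process can creep. Gonz\'alez C\'azares, Lin and
Mijatovi\'c \cite{glm1,glm2} observed that the implementation in
\cite{chi} for stable carriers typically has infinite expected running
time, and gave fast algorithms for subordinators with tempered stable
small jumps; see also \cite{chi25}. For unbounded variation and constant
boundaries, there are methods for symmetric processes embedded in
subordinated Brownian motion \cite{chi16} and for spectrally positive
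stable processes \cite{chi18}. Jump diffusions with a finite jump rate are
studied in \cite{hm,dkm}. Each of these methods is built around a
particular process with an explicit passage law.

In this paper no such process is needed. Our main result,
Theorem~\ref{thm:main}, gives an exact sampler for
\begin{enumerate}[label=\arabic*),itemsep=0ex]
\item every real L\'evy process $X$ such that $X(t)$ has a density for all
  $t>0$, and
\item every absolutely continuous boundary, or pair of such boundaries,
  with or without a terminal time.
\end{enumerate}
Class 1) contains all processes with an infinite L\'evy measure that has
a density, and all processes with a Gaussian part. In particular it
contains the examples of \cite{chi}, now with any drift. Class 2)
contains the regular boundaries of \cite{chi}. The procedure is given the
L\'evy triplet, the boundaries, and three error bounds that exist for
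every process in the class and are explicit in the usual cases. As in
\cite{chi}, the guarantee is termination with probability one. We make
no claim of efficiency, and the special algorithms above are preferable
where they apply.

\subsection{Overview of the method}
We use the fact that a density can be sampled exactly as soon as one can
evaluate functions that increase to it. Neither upper bounds nor a rate of
convergence is required. The task is therefore to approximate the density
of the passage event \emph{from below}.

For passage by a jump, this amounts to approximating the transition
density of the killed process. That density can be computed in $L^1$, and
a convolution turns $L^1$ approximations into pointwise lower bounds.

Passage by creeping is the main difficulty. Formulas for the creeping time
are known for constant levels \cite{gm}, for subordinators
\cite[Proposition 3.5]{chi}, and for creeping at the past supremum through
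a non-increasing curve \cite{cp}. To treat general processes and curves,
we fix the path and let its starting point vary. Creeping across $c$ is
then described by the continuous part of the running supremum of $X-c$.
By Lebesgue's differentiation theorem, a creeping path almost always meets
the boundary at a positive angle. This allows us to replace $c$, near the
passage time, by a line that lies slightly below it. The idea is related
to the tangent approximation for Brownian motion \cite{strassen}. For a
line, it remains to bound the part of the supremum that is due to small
jumps, which we do with a quantitative form of Vigon's test \cite{vigon}.

\subsection{Overview of the negative results}
One would like to have a sampler for all L\'evy processes and all
continuous boundaries, with finite expected running time. In our model of
computation, each of these three strengthenings is false. Apart from
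compound Poisson processes with drift, transition densities are necessary
as well as sufficient for sampling by piecewise analytic operations, and a
Cantor staircase is not allowed as a boundary
(Proposition~\ref{prop:singular}). There is also a process of bounded
variation with transition densities for which every exact procedure has
infinite expected running time (Theorem~\ref{thm:time}).

\subsection{Organization of the paper}
Section \ref{sec:prelim} states the assumptions and the model of
computation. Section \ref{sec:dist} derives the distribution of the
passage event, and Section \ref{sec:approx} approximates it from below.
The procedure and the main theorem are in Section \ref{sec:sampling}.
Section \ref{sec:examples} supplies the inputs for standard classes of
processes, and Section \ref{sec:limits} contains the negative results. Two
lemmas are proved in the Appendix.

\section{Preliminaries} \label{sec:prelim}
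We write $\ell$ for Lebesgue measure and $\norm\cdot$ for the norm of
$L^1(\Reals)$, and put $\inf\emptyset=\infty$. For a c\`adl\`ag function
$y$ on $[0,\infty)$, let $\overline y$, $\underline y$ and $\Delta_y$ be
its running supremum, running infimum and jumps. Let $X$ be a real L\'evy
process with $\mean e^{iuX(t)}=e^{-t\Psi(u)}$, where
\[
  \Psi(u)=-ibu+\sigma^2u^2/2+\int(1-e^{iux}+iux\cf{|x|\le1})\,\Pi(\dd x).
\]
Put $\tail^+(y)=\Pi(y,\infty)$ and $\tail^-(y)=\Pi(-\infty,-y)$. Unless
stated otherwise, we assume that
\begin{align} \label{eq:ac}
  X(t)\text{ has a probability density function (p.d.f.) $p_t$ for each }t>0.
\end{align}
This holds if $\sigma>0$ or if the absolutely continuous part of $\Pi$ is
infinite \cite[Theorem 27.7]{sato}. We do not assume that $p_t$ is bounded
or continuous.

A pair of functions $c^-<c^+$ on $(0,\infty)$ is \emph{admissible} if each
$c^\pm$ is either identically $\pm\infty$ or absolutely continuous on
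compact intervals, and
$\limsup_{t\downarrow0}c^-(t)<0<\liminf_{t\downarrow0}c^+(t)$. Given such
a pair and $0<K\le\infty$, let
\[
  I(t)=[c^-(t),c^+(t)],\qquad \tau=\inf\{t>0:X(t)\notin I(t)\},\qquad
  T=\tau\wedge K.
\]
The first passage event is $(T,X(T-),X(T))$.

For $y,\eta\in(0,1]$ define
\[
  V(y)=\sigma^2+y+\int_{[-1,0)}|x|(|x|\wedge y)\,\Pi(\dd x),\qquad
  J^+(\eta)=\int_0^\eta\frac{y\,\tail^+(y)}{V(y)}\,\dd y,
\]
and let $J^-$ be the same integral for $-X$. Since $V(y)\ge\sigma^2\vee y$,
\begin{align} \label{eq:J}
  J^\pm(\eta)\le\frac1{2\sigma^2}\int(|x|\wedge\eta)^2\,\Pi(\dd x)
  \ \text{ if }\sigma>0,\qquad
  J^\pm(\eta)\le\int(|x|\wedge\eta)\,\Pi(\dd x).
\end{align}

A \emph{procedure} is a finite program with rational constants that
operates on real numbers, in the manner of \cite{devroye}. One operation
is an arithmetic operation, a comparison, a draw of an independent
$\dunif(0,1)$ variable, or a call to one of the following inputs.
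\begin{enumerate}[label=(\Alph*)]
\item \emph{The process:} $b$, $\sigma$, the tails $\tail^\pm$, and their
  inverses $u\mapsto\inf\{y>0:\tail^\pm(y)\le u\}$.
\item \emph{The boundaries:} $K$, $c^\pm(t)$,
  $\inf_{s<u\le t}[c^+(u)-\lambda u]$ and
  $\sup_{s<u\le t}[c^-(u)-\lambda u]$, for rational $\lambda$ and
  $s\ge0$, and real $t>s$.
\item \emph{Error bounds,} for rational $t>0$ and $\eta\in(0,1]$:
  \[
    v(\eta)\ge\int_{|x|\le\eta}x^2\,\Pi(\dd x),\qquad
    \omega(t,\eta)\ge\sup_{|x|\le\eta}\norm{p_t(\cdot+x)-p_t},\qquad
    j^\pm(\eta)\ge J^\pm(\eta).
  \]
  Each tends to 0 as $\eta\downarrow0$, arbitrarily slowly, except that
  $j^\pm\equiv\infty$ if $J^\pm(1)=\infty$.
\end{enumerate}
Item (C) does not restrict $X$. Such bounds always exist, by dominated
convergence and continuity of translation in $L^1$.

We quote two results. The first is due to Vigon \cite{vigon}; see
\cite[Theorem 7.11]{kyprianou}. A L\'evy process with unbounded variation
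and $\sigma=0$ creeps upward, i.e., has zero overshoot over some positive
level with positive probability, if and only if
\[
  \int_0^1\frac{y\,\tail^+(y)\,\dd y}{\int_0^1(u\wedge y)\,\tail^-(u)\,\dd u}<\infty.
\]
The denominator is at most $(1+\tail^-(1))V(y)$. Together with
\eqref{eq:J}, this gives
\begin{align} \label{eq:vigon}
  J^+(1)=\infty\ \Longrightarrow\
  X(t)-\lambda t\text{ does not creep upward for any }\lambda\in\Reals.
\end{align}
The second is the linear Bernoulli factory \cite{keane,huber}. Given $W>1$,
$\rx>0$, and independent flips of a coin with unknown probability of heads
$p\in[0,(1-\rx)/W]$, there is a procedure that stops with probability one
(w.p.~1) and returns heads with probability $Wp$.

\section{Distributions of the first passage event} \label{sec:dist}
\subsection{Results for a fixed path}
Let $y$ be c\`adl\`ag on $[0,\infty)$, and let
$\theta_y(a)=\inf\{r:y(r)>a\}$ for $a>y(0)$. The Stieltjes measure
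$\dd\overline y$ is the image of $\ell$ under $\theta_y$, restricted to
$\{\theta_y<\infty\}$. Let $C_y$ be its non-atomic part, which is its
restriction to the continuity points of $y$. If $y$ is continuous at
$\theta_y(a)$, then $y(\theta_y(a))=a$. Hence for Borel $G\ge0$,
\begin{align} \label{eq:level}
  \int_{y(0)}^\infty G(\theta_y(a),a)\,
  \cf{\theta_y(a)<\infty,\ \Delta_y(\theta_y(a))=0}\,\dd a
  =\int G(r,y(r))\,C_y(\dd r).
\end{align}
In particular $C_y$ is carried by
$R_y=\{r>0:y(r-)=y(r)=\overline y(r)\}$. If $r\in R_y$ and
$\theta_y(y(r))\ne r$, then $y(r)$ is one of the countably many values
that $\overline y$ takes on a whole interval. Therefore
\begin{align} \label{eq:image}
  C_y(A)=\ell(y(A))\quad\text{for Borel }A\subset R_y.
\end{align}

\begin{lemma} \label{lem:path}
  1) Suppose $z-y$ is continuous, $\kappa>0$, and $A\subset R_y$ is a
  Borel set such that $z(r)-z(u)\ge\kappa[y(r)-y(u)]$ for all $r\in A$
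  and $u\le r$. Then $C_z\ge\kappa C_y$ on $A$.

  2) For $C_y$-almost every $r$,
  $\liminf_{u\uparrow r}\,[y(r)-y(u)]/(r-u)>0$.
\end{lemma}
\begin{proof}
  1) The hypothesis gives $A\subset R_z$. For $u<r$ in $A$ it gives
  $0\le y(r)-y(u)\le[z(r)-z(u)]/\kappa$. So for Borel $A'\subset A$, the
  map $z(r)\mapsto y(r)$ from $z(A')$ onto $y(A')$ is well defined and has
  Lipschitz constant $1/\kappa$. Now apply \eqref{eq:image}.

  2) The monotone function $\theta_y$ has a finite derivative at almost
  every point where it is finite. By \eqref{eq:level} we may assume that
  $r=\theta_y(a)$ for such a point $a$, and that $y$ is continuous at $r$.
  There is $L<\infty$ with $r-\theta_y(a')\le L(a-a')$ for all $a'<a$
  close to $a$. If $u<r$ and $a'<y(u)$, then $\theta_y(a')\le u$. For $u$
  close to $r$, let $a'\uparrow y(u)$ to get $r-u\le L[y(r)-y(u)]$.
\end{proof}

The proof of the next lemma is in the Appendix.
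\begin{lemma} \label{lem:null}
  Let $w$ be c\`adl\`ag with $w(0)=0$, and let $c$ be absolutely
  continuous on $[t_0,t_1]$. For $s\in[t_0,t_1)$ and $x<c(s)$ put
  $t_c(s,x)=\inf\{t\in(s,t_1]:x+w(t-s)>c(t)\}$. If $A\subset(t_0,t_1)$ and
  $\ell(A)=0$, then $\{(s,x):t_c(s,x)\in A\}$ has planar measure 0.
\end{lemma}

\subsection{Results for L\'evy processes}
Let $q(t,x)=q_t(x)$ be any nonnegative Borel function such that, for each
$t>0$,
\begin{align} \label{eq:q}
  \pr\{\tau>t,\ X(t)\in\dd x\}=q(t,x)\,\dd x.
\end{align}

\begin{prop} \label{prop:law}
  1) $\pr\{\tau\in A\}=0$ for every Borel $A\subset(0,\infty)$ with
  $\ell(A)=0$.

  2) For each $t>0$, w.p.~1 on $\{\tau>t\}$, the distance from $X(u)$ to
  the complement of $I(u)$ is bounded away from 0 on $(0,t]$.

  3) For $z\ne0$,
  \[
    \pr\{\tau\in\dd t,\ X(\tau-)\in\dd x,\ \Delta_X(\tau)\in\dd z\}
    =\cf{x+z\notin I(t)}\,q(t,x)\,\dd t\,\dd x\,\Pi(\dd z).
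  \]
\end{prop}
\begin{proof}
  1) Since $\tau$ is the minimum of two one-sided passage times, we may
  assume $c^-\equiv-\infty$. We may also assume $A\subset(2t_0,t_1)$ with
  $t_0>0$. Define $t_{c^+}$ as in Lemma \ref{lem:null} with $w=X$. For
  $s\in(t_0,2t_0)$, the Markov property gives
  \[
    \pr\{\tau\in A\}\le\int_{x<c^+(s)}\pr\{t_{c^+}(s,x)\in A\}\,p_s(x)\,\dd x.
  \]
  By the lemma and Fubini's theorem, the right side is 0 for almost every $s$.

  2) For $0<h<t$, $\sup_{h\le u\le t}[X(u)-c^+(u)]$ is the sum of $X(h)$
  and an independent variable, so it has no atom at 0. The same applies
  to $c^-$. Near $u=0$, use admissibility and $X(0+)=0$.

  3) We argue as in \cite[Proposition III.2]{bertoin} and
  \cite[Theorem 3.1]{chi}. By the compensation formula and \eqref{eq:ac},
  w.p.~1 no jump of $X$ lands on a boundary. So a jump time $t$ equals
  $\tau$ if and only if $\tau\ge t$ and $X(t-)+\Delta_X(t)\notin I(t)$.
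  Apply the compensation formula again, noting that
  $\pr\{\tau\ge t,\,X(t-)\in\dd x\}=q(t,x)\,\dd x$ by 1).
\end{proof}

If $X$ does not jump at $\tau<\infty$, then $X(\tau)=c^\pm(\tau)$. It is
enough to study a finite upper boundary $c=c^+$, as the lower one is
treated by passing to $-X$. Let
\[
  \Gamma=\{\tau<\infty,\ X(\tau-)=X(\tau)=c(\tau)\},\qquad
  \pr\{\tau\in\dd t,\ \Gamma\}=\rho^+(t)\,\dd t.
\]
The density $\rho^+$ exists by Proposition \ref{prop:law}. Put
$Y_\lambda(r)=X(r)-\lambda r$ and $C_\lambda=C_{Y_\lambda}$. For
$0<\alpha<\beta<t$ define
\begin{align*}
  h_\alpha(t,r)&=q(t-r,\,c(t)-X(r))\;
  \cf{c(t)-X(r)+\underline X(r)>\textstyle\sup_{(\alpha,t]}c^-},\\
  \rho_{\alpha,\beta,\lambda}(t)&=\frac1{\beta-\alpha}\,
  \mean\int\cf{\alpha<t-r<\beta}\,h_\alpha(t,r)\,C_\lambda(\dd r).
\end{align*}
Note that the random measure $C_\lambda$ does not involve the boundaries.

\begin{theorem} \label{thm:creep}
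  For almost every $t>0$,
  $\rho^+(t)=\sup\rho_{\alpha,\beta,\lambda}(t)$, where the supremum is
  over all rational $\lambda$ and $0<\alpha<\beta<t$ such that
  \begin{align} \label{eq:line}
    c(u)\ge c(t)-\lambda(t-u)\quad\text{for all }u\in(\alpha,t],
  \end{align}
  and is taken to be 0 if there are none.
\end{theorem}
\begin{proof}
  For $s>0$ put $y_s(r)=X(r)-c(s+r)$. Let $\xi_{s,r}$ be the path on
  $[s,s+r]$ given by $\xi_{s,r}(s+u)=X(u)-y_s(r)$, so that
  \[
    c(s+u)-\xi_{s,r}(s+u)=y_s(r)-y_s(u),\qquad 0\le u\le r.
  \]
  A copy of $X$ started from $x<c(s)$ at time $s$ crosses $c$ at time
  $s+\theta_{y_s}(-x)$. The Markov property at $s$ and \eqref{eq:level}
  with $a=-x$ therefore give, for measurable $\Phi\ge0$,
  \begin{multline} \label{eq:markov}
    \mean[\Phi(\tau,X|_{[s,\tau]});\ \Gamma,\ \tau>s]\\
    =\mean\int\Phi(s+r,\xi_{s,r})\,q(s,-y_s(r))\,
    \cf{\xi_{s,r}\ge c^-\text{ on }[s,s+r]}\,C_{y_s}(\dd r).
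  \end{multline}
  Fix $\alpha,\beta,\lambda$. For $s\in(\alpha,\beta)$ and Borel
  $A\subset(\beta,\infty)$ let
  \[
    m_s(A)=\mean\int\cf{s+r\in A}\,h_\alpha(s+r,r)\,C_\lambda(\dd r).
  \]
  Since $C_\lambda$ does not depend on $s$, Fubini's theorem gives
  \begin{align} \label{eq:average}
    \int_A\rho_{\alpha,\beta,\lambda}(t)\,\dd t
    =\frac1{\beta-\alpha}\int_\alpha^\beta m_s(A)\,\dd s.
  \end{align}

  Suppose every $t\in A$ satisfies \eqref{eq:line}. If $s+r\in A$ and
  $u\le r$, then $y_s(r)-y_s(u)\ge Y_\lambda(r)-Y_\lambda(u)$. By Lemma
  \ref{lem:path}, $C_\lambda\le C_{y_s}$ on $A-s$. The condition in
  $h_\alpha(s+r,r)$ implies $\xi_{s,r}\ge c^-$. So \eqref{eq:markov} gives
  $m_s(A)\le\pr\{\tau\in A,\Gamma\}$. By \eqref{eq:average},
  $\rho_{\alpha,\beta,\lambda}\le\rho^+$ a.e.\ on $A$. There are countably
  many triples, so the supremum is at most $\rho^+$ a.e.

  For the converse, let $\Gamma_n$ be the part of $\Gamma\cap\{\tau>1/n\}$
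  where, on the interval $[\tau-1/n,\tau]$,
  \[
    c(u)-X(u)\ge(\tau-u)/n\quad\text{and}\quad\inf X>\sup c^-.
  \]
  By \eqref{eq:markov} with rational $s$, part 2) of Lemma \ref{lem:path},
  and $c^-(\tau)<c(\tau)$, the events $\Gamma_n$ increase to $\Gamma$ up
  to a null set. Hence the densities $\rho_n$ of
  $\pr\{\tau\in\dd t,\Gamma_n\}$ increase to $\rho^+$ a.e.

  Fix $n$ and $\rx\in(0,1)$. Let $A$ be a Borel subset of
  \[
    E_{\alpha,\beta,\lambda}=\Big\{t:\ \beta<t<\alpha+\frac1n,\quad
    \lambda-\frac\rx n\le\frac{c(t)-c(u)}{t-u}\le\lambda
    \ \text{ for all }u\in(\alpha,t)\Big\}.
  \]
  For $s\in(\alpha,\beta)$, let $A_s$ be the set of
  $r\in R_{y_s}\cap(A-s)$ such that $y_s(r)-y_s(u)\ge(r-u)/n$ for all
  $u\le r$. By \eqref{eq:markov},
  \[
    \pr\{\tau\in A,\Gamma_n\}\le\mean\int_{A_s}h_\alpha(s+r,r)\,C_{y_s}(\dd r).
  \]
  For $r\in A_s$ and $u\le r$,
  \[
    Y_\lambda(r)-Y_\lambda(u)\ge y_s(r)-y_s(u)-\rx(r-u)/n
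    \ge(1-\rx)[y_s(r)-y_s(u)].
  \]
  By Lemma \ref{lem:path}, $C_\lambda\ge(1-\rx)C_{y_s}$ on $A_s$, and so
  $m_s(A)\ge(1-\rx)\pr\{\tau\in A,\Gamma_n\}$. Then \eqref{eq:average}
  gives $\rho_{\alpha,\beta,\lambda}\ge(1-\rx)\rho_n$ a.e.\ on
  $E_{\alpha,\beta,\lambda}$. All points of this set satisfy
  \eqref{eq:line}, and every point where $c$ is differentiable belongs to
  it for some rational $\alpha,\beta,\lambda$. So the supremum is at least
  $(1-\rx)\rho_n$ a.e. Let $\rx\downarrow0$ and $n\to\infty$.
\end{proof}

\section{Approximation of the distributions from below} \label{sec:approx}
Call a quantity \emph{computable} if a procedure that draws no random
numbers returns it to any prescribed accuracy. Call it \emph{computable
from below} if such a procedure generates a sequence that increases to it.
One procedure must serve for all inputs and all values of the arguments.
If the members of a sequence are computable from below, so is their
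supremum. A \emph{test function} is a bounded Lipschitz function with
computable values, for which a bound and a Lipschitz constant are known.

\subsection{The killed process}
Let $\Lambda(\eta)=\tail^+(1)+\tail^-(1)+2|b|/\eta+4(\sigma^2+v(1))/\eta^2$.
Separating the jumps of absolute size above 1 and using Doob's inequality,
we get
\begin{align} \label{eq:doob}
  \pr\{\textstyle\sup_{u\le h}|X(u)|>\eta\}\le\Lambda(\eta)h,\qquad h,\eta>0.
\end{align}
Suppose some $X(u)$, $u\le h$, is more than $2\eta$ away from both $X(0)$
and $X(h)$. Then $X$ leaves $[-\eta,\eta]$ by time $h$, and within a
further time $h$ it moves more than $\eta$ from its exit position. By the
strong Markov property this has probability at most $\Lambda(\eta)^2h^2$.
So if $[0,t]$ is divided into cells of length $h$, then outside an event
of probability at most $\Lambda(\eta)^2th$,
\begin{align} \label{eq:cells}
  \text{on each cell, every value of $X$ is within $2\eta$ of one of its two end values.}
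\end{align}

\begin{lemma} \label{lem:weak}
  Let $F$ be a test function and let $\lambda,t,t_1,\ldots,t_k$ be
  rational, the times being positive. Then
  1) $\mean F\big((X(t_i),\underline X(t_i),\overline Y_\lambda(t_i))_{i\le k}\big)$
  and 2) $\mean[F(X(t));\tau>t]$ are computable.
\end{lemma}
\begin{proof}
  1) By \eqref{eq:cells} for $X$ and $Y_\lambda$, the extrema can be
  replaced by extrema over a fine grid, with a known small error. So it
  suffices to treat a test function of finitely many increments. In an
  increment over time $h$, the compensated jumps of absolute size at most
  $\eta$ have variance at most $hv(\eta)$ and can be dropped. What is
  left is the sum of a constant, a normal variable and a compound Poisson
  variable. The constant is computable by Riemann sums of the monotone
  functions $\tail^\pm$. Truncate the number of jumps, and truncate and
  round the jumps and the normal variable. The expectation becomes a
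  finite sum with computable terms, and each step has a known and
  arbitrarily small error.

  2) We may assume $0\le F\le1$. Divide $(0,t]$ into cells
  $((i-1)h,ih]$, and let $I_i$ be the intersection of the intervals $I(u)$
  over the $i$th cell. It is given by input (B). Take test functions
  $\chi_i,\chi_i'$ with values in $[0,1]$ as follows. The function
  $\chi_i$ is 0 within distance $2\eta$ of the complement of $I_i$ and 1
  at distance at least $3\eta$ from it. The function $\chi_i'$ is 1 on
  $I(ih)$ and 0 at distance at least $\eta$ from it. By \eqref{eq:cells}
  and $\pr\{\tau=t\}=0$,
  \begin{multline*}
    \mean\Big[F(X(t))\prod_i\chi_i(X((i-1)h))\,\chi_i(X(ih))\Big]-\Lambda(\eta)^2th\\
    \le\mean[F(X(t));\tau>t]\le\mean\Big[F(X(t))\prod_i\chi_i'(X(ih))\Big].
  \end{multline*}
  Both bounds are computable by 1). Let $h\to0$ and then $\eta\to0$. On
  $\{\tau>t\}$ the first product tends to 1, by part 2) of Proposition
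  \ref{prop:law}, the continuity of $c^\pm$ and $X(0+)=0$. On
  $\{\tau<t\}$ the second product tends to 0, by right-continuity. So both
  bounds tend to the middle term, and we can search through $(\eta,h)$
  until they are close enough.
\end{proof}

The next proof uses a convolution to gain lower semicontinuity, a device
familiar from the potential theory of L\'evy processes \cite{hawkes}.
\begin{prop} \label{prop:q}
  A procedure can list open rectangles $R_i\subset(0,\infty)\times\Reals$
  with rational corners and rational numbers $a_i\ge0$, such that
  $q(t,x)=\sup_ia_i\cf{(t,x)\in R_i}$ satisfies \eqref{eq:q} for every $t>0$.
\end{prop}
\begin{proof}
  In this proof $q_t$ denotes the density in \eqref{eq:q} as an element of
  $L^1$. We first list triples $(E,g,\rx)$, consisting of a rational open
  interval, a rational step function $g\ge0$ and a rational number, such that
  \begin{align} \label{eq:L1}
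    \norm{q_s-g}\le\rx\quad\text{for all }s\in E,
  \end{align}
  and such that each $t>0$ lies in $E$ for triples with $\rx$ and
  $\ell(E)$ arbitrarily small.

  Take rational $r,h,h',\eta>0$ with $\eta\le1$, and let
  $E=(r+h,r+h+h')$. Let $k_\eta$ be the triangular p.d.f.\ on
  $[-\eta,\eta]$ and $G=q_r*p_h*k_\eta$. For $s\in E$ we have
  $\norm{q_s-q_r*p_{s-r}}=\pr\{r<\tau\le s\}$. Also
  $\norm{p_{s-r}-p_h}\le\omega(h,\eta)+2\Lambda(\eta)h'$ by
  \eqref{eq:doob}, and $\norm{p_h-p_h*k_\eta}\le\omega(h,\eta)$. Thus
  \[
    \norm{q_s-G}\le\pr\{r<\tau\le r+h+h'\}+2\omega(h,\eta)+2\Lambda(\eta)h'.
  \]
  The right side is computable by Lemma \ref{lem:weak}. Given $t$, it is
  made small by choosing $h$, $\eta$ and $h'$ in this order, and then $r$
  with $t\in E$. The function $G$ has Lipschitz constant $\eta^{-2}$. Its
  values and its integral $\pr\{\tau>r\}$ are computable by Lemma
  \ref{lem:weak}. So we can find step functions $0\le g\le G$ with
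  $\norm{G-g}$ as small as we wish. This gives the list.

  Let $q^\delta_h$ be the density \eqref{eq:q} for the constant boundaries
  $\pm\delta$, to which the above also applies. Consider a listed triple
  $(E,g,\rx)$, rational $h,\delta>0$, a listed approximation $g'$ of
  $q_h^\delta$ with error $\rx'$, an integer $B\ge1$, and a bounded
  rational open interval $H$, such that
  \begin{align} \label{eq:inside}
    H+[-\delta,\delta]\subset I(u)\quad\text{for }\inf E<u\le\sup E+h.
  \end{align}
  Input (B) decides this condition. For $s\in E$, the Markov property and
  \eqref{eq:L1} give, almost everywhere,
  \[
    q_{s+h}\ge(q_s\mathbf 1_H\wedge B)*(q^\delta_h\wedge B)
    \ge\psi:=(g\mathbf 1_H\wedge B)*(g'\wedge B)-B(\rx+\rx').
  \]
  The function $\psi$ is continuous and piecewise linear with rational
  data. For all such choices, list the rectangles $(E+h)\times H'$ and the
  rational numbers $a$ with $0\le a\le\inf_{H'}\psi$, where $H'$ is a
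  rational open interval. Let $q(t,x)$ be the resulting supremum. Then
  $q(t,\cdot)\le q_t$ a.e.\ for each $t$.

  Now fix $t$, and $H$ with closure in the interior of $I(t)$. For small
  $\delta$ and $h$, \eqref{eq:inside} holds for all short $E$ containing
  $t-h$. Letting $\rx,\rx'\to0$ and then $B\to\infty$ gives
  $q(t,\cdot)\ge(q_{t-h}\mathbf 1_H)*q_h^\delta$. Integrate and let
  $h\to0$ to get $\int q(t,x)\,\dd x\ge\pr\{\tau>t,X(t)\in H\}$. As $H$
  increases, the right side tends to $\int q_t$. Hence $q(t,\cdot)=q_t$ a.e.
\end{proof}
We use this version of $q$ in what follows. It is computable from below.

\subsection{The creeping density}
To isolate the continuous part of a supremum, we need to control its small
jumps. The following bound is proved in the Appendix.
\begin{lemma} \label{lem:small}
  Let $M=\overline Y_\lambda$, let $\zeta$ be an independent exponential
  variable with mean 1, and let $a\ge1$ satisfy
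  $\pr\{M(\zeta)\le a\}\ge1/2$. Then for $\rx>0$ and $\eta\in(0,1]$,
  \[
    \mean\sum_{r>0}e^{-r}(\Delta_M(r)\wedge\rx)\le\rx\,\tail^+(\eta)+63\,aJ^+(\eta).
  \]
\end{lemma}

\begin{prop} \label{prop:rho}
  The supremum in Theorem \ref{thm:creep} is computable from below.
\end{prop}
\begin{proof}
  If $j^+\equiv\infty$, then $C_\lambda=0$ w.p.~1 by \eqref{eq:vigon} and
  \eqref{eq:level}, and the supremum is 0. So assume $j^+(\eta)\to0$.
  Input (B) decides \eqref{eq:line}, and it suffices to treat one term
  $\rho_{\alpha,\beta,\lambda}(t)$.

  Let $M=\overline Y_\lambda$ and $Z(r)=(r,M(r),\underline X(r))$. For
  $C_\lambda$-almost every $r$, $X(r)=M(r)+\lambda r$. By Proposition
  \ref{prop:q}, the integrand in $\rho_{\alpha,\beta,\lambda}(t)$ is then
  a function of $Z(r)$, namely the supremum of a listed sequence of
  multiples of indicators of open polyhedra. We can therefore list test
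  functions that increase to it. By monotone convergence, it suffices to
  compute from below $\mean\int F(Z(r))\,C_\lambda(\dd r)$ for a test
  function $F$ with $0\le F\le B$ and $F=0$ for $r\ge N$, where $N\ge t$
  is an integer.

  Let $L$ be a Lipschitz constant of $F$ for the norm $|z|=\sum|z_i|$. Put
  $r_i=i/m$ and
  \[
    g_i=\big[F(Z(r_i))-L|Z(r_i)-Z(r_{i-1})|\big]^+,\qquad
    S_{m,\rx}=\sum_{i=1}^{mN}g_i\cdot\big([M(r_i)-M(r_{i-1})]\wedge\rx\big).
  \]
  By Lemma \ref{lem:weak}, $\mean S_{m,\rx}$ is computable. The
  coordinates of $Z$ are monotone, so $g_i\le F(Z(r))$ on
  $(r_{i-1},r_i]$. Moreover
  \[
    [M(r_i)-M(r_{i-1})]\wedge\rx\le C_\lambda(r_{i-1},r_i]
    +\sum_{r_{i-1}<r\le r_i}(\Delta_M(r)\wedge\rx).
  \]
  Lemma \ref{lem:small} then gives
  \begin{align} \label{eq:lower}
    \mean S_{m,\rx}-Be^N[\rx\,\tail^+(\eta)+63\,aj^+(\eta)]
    \le\mean\int F(Z(r))\,C_\lambda(\dd r).
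  \end{align}
  A suitable $a$ can be found by a search, using Lemma \ref{lem:weak} and
  $\pr\{M(\zeta)\le a\}\ge(1-e^{-2})\pr\{M(2)\le a\}$. So the left side of
  \eqref{eq:lower} is computable.

  Since $C_\lambda$ has no atoms, for large $m$ every cell has
  $C_\lambda$-measure at most $\rx$, and then
  $S_{m,\rx}\ge\sum g_iC_\lambda(r_{i-1},r_i]$. At each continuity point
  $r$ of $X$, the weight $g_i$ of the cell containing $r$ tends to
  $F(Z(r))$. By Fatou's lemma, $\liminf_m\mean S_{m,\rx}$ is at least the
  right side of \eqref{eq:lower}. Letting $m\to\infty$, $\rx\to0$ and
  $\eta\to0$ in this order shows that the right side is the supremum of
  the left sides.
\end{proof}

\section{Sampling of the first passage event} \label{sec:sampling}
Let $\rho^-$ be the creeping density for the lower boundary, with
$\rho^\pm=0$ if $c^\pm$ is infinite. Let $\Omega$ be the disjoint union of
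the following four spaces, each with Lebesgue measure, and define $f$ on
$\Omega$ as shown.
\[
  \begin{array}{lll}
    \text{jump:} & (0,\infty)\times\Reals, &
    f(t,x)=\cf{t<K,\ c^-(t)<x<c^+(t)}\,q(t,x)\,\Pi\{z:x+z\notin I(t)\},\\[.5ex]
    \text{creep}^\pm\text{:} & (0,\infty), & f(t)=\cf{t<K}\,\rho^\pm(t),\\[.5ex]
    \text{survival:} & \Reals, & f(x)=q(K,x),\text{ or $0$ if $K=\infty$.}
  \end{array}
\]
If $T<\infty$ w.p.~1, then $f$ is a p.d.f.\ by Proposition
\ref{prop:law}. The last factor in the first line equals
$\tail^+(c^+(t)-x)+\tail^-(x-c^-(t))$, which by right-continuity is a
supremum of such sums at rational arguments. So by Propositions
\ref{prop:q} and \ref{prop:rho}, we can evaluate Borel functions
$0\le\tilde f_n\uparrow f$.

Let $\Omega_n$ be the part of $\Omega$ where $t\le n$ and $|x|\le n$. Put
$f_0=0$, $s_0=0$, and
\[
  f_n=(1-2^{-n})(\tilde f_n\wedge n)\mathbf 1_{\Omega_n},\qquad
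  s_n=\int f_n,\qquad W_n=n\,\ell(\Omega_n)=2n^3+4n^2.
\]
Then $f_n\uparrow f$ and $s_n\le1-2^{-n}$. We do not need to know $s_n$.
If $(\xi,U)$ is uniform on $\Omega_n\times(0,n)$, then
$\pr\{U<f_n(\xi)\}=s_n/W_n$, and the Bernoulli factory turns such trials
into a coin with probability of heads $s_n$.

The procedure is in Table \ref{tab}. It is a one-sided relative of the
series method \cite{devroye}. Bernoulli factories have been used for exact
sampling in \cite{agt,fh}, and steps 1--3 are a race of the same kind as
the two-coin algorithm of \cite{glr}.

\begin{table}[ht]
  \caption{\label{tab}Sampling of $(T,X(T-),X(T))$}
  \smallskip\hrule
  \begin{enumerate}[itemsep=0ex]
  \item[*] Set $n=1$.
  \item With probability $W_n/(1+W_n)$ go to step 2; otherwise go to step 3.
  \item Draw $(\xi,U)$ uniformly from $\Omega_n\times(0,n)$. If
    $f_{n-1}(\xi)\le U<f_n(\xi)$, go to step 4; otherwise return to step 1.
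  \item Flip a coin with probability of heads $s_n$. On tails, set
    $n\leftarrow n+1$. Return to step 1.
  \item If $\xi=(t,x)$ is in the jump space, sample $z$ by inversion from
    $\Pi$ restricted to $\{z:x+z\notin I(t)\}$ and normalized, and output
    $(t,x,x+z)$. If $\xi=t$ is in the creep$^\pm$ space, output
    $(t,c^\pm(t),c^\pm(t))$. If $\xi=x$ is in the survival space, output
    $(K,x,x)$.
  \end{enumerate}
  \hrule
\end{table}

\begin{theorem} \label{thm:main}
  Let $X$ be any real L\'evy process satisfying \eqref{eq:ac}, let
  $c^\pm$ be any admissible pair, and let $0<K\le\infty$ be such that
  $T<\infty$ w.p.~1. Given the inputs {\rm(A)--(C)}, the procedure in
  Table \ref{tab} stops w.p.~1, and its output has exactly the
  distribution of $(T,X(T-),X(T))$.
\end{theorem}
\begin{proof}
  Each step takes finitely many operations w.p.~1. In one round at stage
  $n$, a point in $\dd\xi$ is accepted with probability
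  $[f_n(\xi)-f_{n-1}(\xi)]\,\dd\xi/(1+W_n)$, and $n$ is increased with
  probability $(1-s_n)/(1+W_n)$. The total probability of leaving the
  stage in one round is $(1-s_{n-1})/(1+W_n)>0$. So the stage ends
  w.p.~1, and it leads to stage $n+1$ with probability
  $(1-s_n)/(1-s_{n-1})$.

  By induction, stage $n$ is reached with probability $1-s_{n-1}$, and a
  point in $\dd\xi$ is accepted at that stage with probability
  $[f_n(\xi)-f_{n-1}(\xi)]\,\dd\xi$. Summing over $n$, step 4 is reached
  w.p.~1 and $\xi$ has p.d.f.\ $f$. The output then has the stated
  distribution, by Proposition \ref{prop:law}, the definition of
  $\rho^\pm$, and the fact that w.p.~1 $X$ does not jump at a fixed time.
\end{proof}

The condition $T<\infty$ holds if $K<\infty$. The case $K=\infty$ with
$\pr\{\tau=\infty\}>0$ is covered as well if numbers $\delta_n\to0$ with
$\pr\{n<\tau<\infty\}\le\delta_n$ are given. Indeed,
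$\pr\{\tau=\infty\}=\sup_n[\pr\{\tau>n\}-\delta_n]$ is then computable
from below, and one adds to $\Omega$ a point that stands for $\tau=\infty$.

\section{Examples} \label{sec:examples}
Inputs (A), (B) and $v$ are read off from the triplet and the boundaries.
We give $\omega$ and $j^\pm$ for several classes.

\emph{Processes with a Gaussian part.} If $\sigma>0$, the normal component
of $X(t)$ gives $\omega(t,\eta)=\eta/(\sigma\sqrt t)$. By \eqref{eq:J} we
can take
$j^\pm(\eta)=[v(\eta)+\eta^2\tail^+(\eta)+\eta^2\tail^-(\eta)]/(2\sigma^2)$.
The L\'evy measure is arbitrary.

\emph{Processes with a L\'evy density.} Suppose
$\Pi(\dd x)\ge\varphi_n(x)\,\dd x$ for each $n$, where $\varphi_n\ge0$
has finite integral $A_n\to\infty$ and total variation $B_n<\infty$. For
instance, $\varphi_n$ may be a truncation of a non-integrable, piecewise
monotone L\'evy density. Except with probability $e^{-tA_n}$, $X(t)$
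contains an independent jump with p.d.f.\ $\varphi_n/A_n$. So we can take
\begin{align} \label{eq:omega}
  \omega(t,\eta)=\min_{n\le1/\eta}\,[2e^{-tA_n}+\eta B_n/A_n].
\end{align}
If the process has bounded variation, we can take
$j^\pm(\eta)=\int(|x|\wedge\eta)\,\Pi(\dd x)$, whatever the drift. This
covers the L\'evy measures of \cite[Sections 7--9]{chi} and \cite{glm2}.

\emph{Power-like small jumps.} Let $\sigma=0$, and let the L\'evy density
lie between known positive multiples of $|x|^{-1-\alpha^\pm}$ near
$0\pm$, where $\alpha^\pm\in[0,2)$. Then \eqref{eq:omega} applies. Near 0,
$V(y)$ is of order $y$, $y\ln(1/y)$ or $y^{2-\alpha^-}$, according as
$\alpha^-<1$, $\alpha^-=1$ or $\alpha^->1$. So $j^+\equiv\infty$ if
$\alpha^+\ge1\vee\alpha^-$. Otherwise $j^+$ can be taken to be a known
multiple of a positive power of $\eta$. The same holds for $j^-$ with the
signs exchanged. This includes the two-sided stable, tempered stable,
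variance gamma and normal inverse Gaussian processes, with any drift.

\section{Limits of exact sampling} \label{sec:limits}
\subsection{The assumptions and the inputs}
Call a procedure \emph{piecewise analytic} if, besides comparisons and
uniform variables, it uses only a countable stock of real constants,
analytic functions, and functions of one variable that are analytic
outside a closed null set.

\begin{prop} \label{prop:singular}
  1) Let $X$ be any L\'evy process with $\sigma>0$ or
  $\Pi(\Reals)=\infty$. Then $(T,X(T-))$ can be sampled by a piecewise
  analytic procedure for all constant boundaries and all $K<\infty$ if and
  only if \eqref{eq:ac} holds.

  2) There are a stable subordinator and a continuous non-increasing
  boundary for which no procedure with inputs {\rm(A)--(C)} samples $\tau$.
\end{prop}
\begin{proof}
  We claim that no output coordinate of a piecewise analytic procedure has
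  a singular continuous component. There are countably many finite
  sequences of operations. Fix one that uses $k$ uniform variables. A
  non-constant analytic function on a connected open set has non-zero
  gradient a.e., so its preimages of null sets are null. By induction on
  the operations, the points of $(0,1)^k$ that produce this sequence are
  covered, up to a null set, by countably many connected open sets on
  which all computed quantities are analytic. On each of these, an output
  coordinate is constant or has an absolutely continuous law. This proves
  the claim.

  1) For constant boundaries, steps 1--3 of Table \ref{tab} call
  $\tail^\pm$, $v$, $\omega$ and $j^\pm$ only at rational arguments, and
  never call the inverse tails. They are thus piecewise analytic, and they
  determine $(T,X(T-))$. Conversely, suppose $X(K)$ has no p.d.f. It has
  no atoms \cite[Theorem 27.4]{sato}. For a wide enough interval,
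  $\pr\{\tau>K,X(K)\in\cdot\}$ therefore has a singular continuous
  component, and so does the law of $X(T-)$.

  2) Let $c^+=2-F$, where $F$ is the Cantor distribution function. For a
  stable subordinator, $\pr\{\tau\le t\}=\pr\{X(t)\ge c^+(t)\}$. So $\tau$
  has no atoms, and by the chain rule it falls in the Cantor set with
  probability $\int p_t(c^+(t))\,\dd F(t)>0$. On the other hand, the
  inputs (A) are analytic, and each input (B) is linear in $t$, with at
  most one break, on each gap of the Cantor set. Hence every procedure is
  piecewise analytic.
\end{proof}

If $\Pi$ consists of atoms that accumulate only at 0, the inputs (A) are
step functions. For such $\Pi$, condition \eqref{eq:ac} can fail
\cite[Section 27]{sato}, and then by part 1) no procedure works for all
constant boundaries and all $K<\infty$.

\begin{prop}
  No procedure has the property in Theorem \ref{thm:main} if $j^\pm$ or
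  $\omega$ is omitted from the inputs.
\end{prop}
\begin{proof}
  Suppose $\Pi(0,1)=\infty$, and change $\Pi$ only on $(0,\delta]$,
  keeping $b$, $\sigma$ and the remaining error bounds. A terminating run
  makes finitely many calls, so it is unaffected once $\delta$ is small.
  Hence the law of the output changes by $o(1)$ in total variation as
  $\delta\to0$, uniformly over such changes.

  To see that $j^+$ is needed, let $X$ be a standard gamma process plus
  unit drift, which creeps across level 1 with positive probability
  \cite[Theorem III.5]{bertoin}. Add the L\'evy density
  $x^{-2}\cf{0<x<\delta}$. The bound $\omega$ remains valid, and
  $v(\eta)=2\eta$ is valid for both processes. By \eqref{eq:vigon} the new
  process does not creep upward, a contradiction.

  To see that $\omega$ is needed, let $\sigma=0$, $c^\pm=\pm\infty$ and
  $K=1$, and let $\Pi$ have mass $2^{k/2}$ at $2^{-k}$, $k\ge1$. Delete
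  the atoms in $[\delta',\delta]$. The bounds $v$ and $j^\pm$ remain
  valid. Both processes satisfy \eqref{eq:ac}, since
  $\operatorname{Re}\Psi(u)$ exceeds a multiple of $|u|^{1/2}$ for large
  $|u|$. As $\delta'\to0$, the new law of $X(1)$ converges weakly to a
  discrete law. So its total variation distance from the old law tends to
  1, again a contradiction.
\end{proof}

\subsection{The running time}
\begin{theorem} \label{thm:time}
  Let $\phi\ge0$ be non-decreasing and unbounded. There are a symmetric
  L\'evy process of bounded variation satisfying \eqref{eq:ac}, and valid
  bounds {\rm(C)} for it, with the following property. Every procedure
  that samples its first passage event out of $[-1,1]$ has
  $\mean\phi(N)=\infty$, where $N$ is the number of operations.
\end{theorem}
\begin{proof}
  Put $\pi_k=e^{-4k}/80$ and choose integers $m_k\ge1$ with
  $\pi_k\phi(m_k/4)\to\infty$. Let $b=\sigma=0$, and let $\Pi$ be
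  symmetric. On $(0,\infty)$ it consists of a unit atom at 3 and of groups
  $k=1,2,\ldots$. Group $k$ consists of the uniform distribution on
  $(r_k,2r_k)$ and of $m_k$ unit atoms $a_{ki}$, one in each of $m_k$
  equal open subintervals of $(r_k/2,r_k)$.

  Let $\mathcal N_k$ be the finite set of integer vectors $n$, indexed by
  the atoms of groups $1,\ldots,k$, whose absolute entries sum to at most
  $2/r_k$ and which have at least $m_k/4$ non-zero entries in group $k$.
  Put $\rx_0=r_0=1$ and choose $r_1,\rx_1,r_2,\rx_2,\ldots>0$ in turn, so
  small that
  \[
    r_k<r_{k-1}/4,\qquad
    4(m_k+2)r_k\le2^{-k-3}\min_{i<k}\rx_i,\qquad
    4|\mathcal N_k|\,m_k\rx_k/r_k\le2^{-k}\pi_k.
  \]
  The bounds (C) can be chosen independently of $a=(a_{ki})$. For $\omega$
  apply \eqref{eq:omega} to the uniform parts, and take
  $v(\eta)=j^\pm(\eta)=2\eta+2\sum_k(m_k+1)(2r_k\wedge\eta)$.

  Let $S_k(a)$ be the set of points within $\rx_k$ of
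  $\{n\cdot a:n\in\mathcal N_k\}$. We claim that for every $a$,
  \begin{align} \label{eq:near}
    \pr\{X(\tau-)\in S_k(a)\}\ge2\pi_k.
  \end{align}
  Let $\zeta$ be the time of the first jump of size $\pm3$. With
  probability $(e^{-2}-e^{-4})e^{-4k}\ge8\pi_k$, we have $\zeta\in[1,2]$
  and the uniform parts of groups $1,\ldots,k$ produce no jump in $[0,2]$.
  Condition on this event. By Markov's inequality, the absolute jumps of
  all groups in $[0,2]$ sum to more than 1 with probability at most $1/8$.
  Likewise, those of the groups beyond $k$ sum to more than $\rx_k$ with
  probability at most $1/8$. The numbers of jumps $a_{ki}$ and $-a_{ki}$
  before $\zeta$ are equal with probability at most $1/e$, the largest
  mass of a Poisson law with mean at least 1. So they are equal for more
  than $3m_k/4$ indices $i$ with probability at most $4/(3e)<1/2$. If none
  of these three events occurs, then $\tau=\zeta$ and
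  $X(\tau-)\in S_k(a)$. This proves \eqref{eq:near}.

  Now fix a procedure. Let $P_k(a)$ be the probability that it stops after
  fewer than $m_k/4$ operations and outputs a value of $X(\tau-)$ in
  $S_k(a)$. Choose the $a_{ki}$ independently and uniformly in their
  subintervals. The answer to each call depends on at most one $a_{ki}$,
  whose index is determined by the argument of the call. Given the uniform
  variables drawn by the procedure and the atoms it has consulted, the
  other atoms are still independent and uniform. After fewer than $m_k/4$
  operations, each $n\in\mathcal N_k$ has a non-zero entry at an
  unconsulted atom of group $k$. So $n\cdot a$ has a conditional p.d.f.\
  bounded by $2m_k/r_k$, and the mean of $P_k(a)$ is at most
  $4|\mathcal N_k|m_k\rx_k/r_k\le2^{-k}\pi_k$.

  Thus for almost every $a$, $\sum_kP_k(a)/\pi_k<\infty$. There are only
  countably many procedures, so we can fix one $a$ for which this holds
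  for all of them. If a procedure is correct for this $a$, then
  \eqref{eq:near} gives $\pr\{N\ge m_k/4\}\ge\pi_k$ for large $k$. Hence
  $\mean\phi(N)\ge\pi_k\phi(m_k/4)\to\infty$.
\end{proof}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:null}]
  We use the construction of Riesz's rising sun lemma. For $L>0$ let
  \[
    c_L(t)=\min_{t\le u\le t_1}[c(u)+L(u-t)],\qquad
    G_L=\{t\in(t_0,t_1):c_L(t)<c(t)\}.
  \]
  Then $c_L\uparrow c$ as $L\to\infty$. The function $c_L(t)+Lt$ is
  continuous and non-decreasing, and it is constant on each component
  $(\alpha,\beta)$ of the open set $G_L$. Since $c_L(\beta)=c(\beta)$, we
  get $c(\alpha)-c(\beta)\ge L(\beta-\alpha)$. Summing gives
  $L\ell(G_L)\le\int_{G_L}|c'|$. This shows first that $\ell(G_L)\to0$,
  and then that
  \begin{align} \label{eq:sun}
    L\ell(G_L)\to0\quad\text{as }L\to\infty.
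  \end{align}

  Fix $s$ and put $z(r)=w(r)+Lr$ and $y(r)=w(r)-c_L(s+r)$ for
  $r\le t_1-s$. Then $y=z-g$ with $g$ non-decreasing. For $r<r'$ we have
  $\overline y(r)\ge\overline z(r)-g(r)$ and
  $\sup_{[r,r']}y\le\overline z(r')-g(r)$. So
  $\dd\overline y\le\dd\overline z$. Since
  $t_{c_L}(s,x)=s+\theta_y(-x)$, the set of $x<c_L(s)$ with
  $t_{c_L}(s,x)\in A\cup G_L$ has measure at most
  $\int_{(0,t_1]}\cf{s+r\in A\cup G_L}\,\dd\overline z(r)$. Integrating
  over $s$,
  \begin{align} \label{eq:area}
    \ell\{(s,x):x<c_L(s),\ t_{c_L}(s,x)\in A\cup G_L\}
    \le\ell(G_L)\,[\overline w(t_1)+Lt_1].
  \end{align}

  Suppose $x<c_L(s)$, $t_c(s,x)\in A$, and
  $t:=t_{c_L}(s,x)\notin A\cup G_L$. Then $t<t_c(s,x)$ and
  $x+w(t-s)\ge c_L(t)=c(t)$. So the running supremum of $w-c(s+\cdot)$
  equals $-x$ on a whole interval. For given $s$ this happens for only
  countably many $x$. Therefore \eqref{eq:area} also bounds the measure of
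  $\{(s,x):x<c_L(s),\ t_c(s,x)\in A\}$. These sets increase to the set in
  the lemma as $L\to\infty$, while the bound tends to 0 by \eqref{eq:sun}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
  The argument follows the idea behind Vigon's test \cite{vigon}, which
  relates the jumps of one extremum to the distribution of the other.
  Write $Y=Y_\lambda$, $S=\overline Y(\zeta)$ and
  $D=-\underline Y(\zeta)$. We use the Wiener--Hopf factorization in the
  following form \cite[Chapter VI]{bertoin}. The variable $S-Y(\zeta)$ has
  the law of $D$. The variable $Y(\zeta)+D$ has the law of $S$ and is
  independent of $D$. Moreover $\mean e^{-uS}=1/\kappa(u)$ and
  $\mean e^{-uD}=1/\hat\kappa(u)$, where $\kappa$ and $\hat\kappa$ are
  Laplace exponents of killed subordinators, and
  $\kappa(-iu)\hat\kappa(iu)=1+\Psi(u)+i\lambda u$.

  By the compensation formula, the left side in the lemma equals
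  \[
    \int_{x>0}\mean[(x-D)^+\wedge\rx]\,\Pi(\dd x)
    \le\rx\,\tail^+(\eta)+\int_0^\eta\pr\{D\le y\}\,\tail^+(y)\,\dd y.
  \]
  So it suffices to show that
  \begin{align} \label{eq:D}
    V(y)\,\pr\{D\le y\}\le63\,ay,\qquad0<y\le1.
  \end{align}
  We treat the three terms of $V$ in turn. The term $y$ contributes at
  most $ay$.

  For the Gaussian term, let $d$ and $\hat d$ be the drifts of $\kappa$
  and $\hat\kappa$. Dividing the factorization by $u^2$ and letting
  $u\to\infty$ gives $\sigma^2=2d\hat d$. Also
  $d/a\le\kappa(1/a)\le e/\pr\{S\le a\}\le2e$, and likewise
  $\hat d\,\pr\{D\le y\}\le ey$. Hence
  $\sigma^2\pr\{D\le y\}\le4e^2ay\le30\,ay$.

  For the last term, the strong Markov property gives
  $\pr\{S>x+x'\}\ge\pr\{S>x\}\pr\{S>x'\}$, so $\pr\{S\le x\}$ is
  subadditive in $x$. For $0<x\le1$ it follows that
  $\pr\{S\le x\}\ge1/(2\lceil a/x\rceil)\ge x/(4a)$. Then for $0<z\le1$,
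  \begin{align} \label{eq:S}
    \mean[(z-S)^+\wedge y]\ge\pr\{S\le z/2\}\,\frac{z\wedge y}2
    \ge\frac{z(z\wedge y)}{16a}.
  \end{align}
  Consider the jumps of $-\underline Y$ that start in $[0,y]$, each cut
  off at length $y$. They cover disjoint subintervals of $[0,2y]$. By the
  compensation formula and the independence stated above,
  \[
    2y\ge\mean\sum_{r>0}e^{-r}\cf{-\underline Y(r-)\le y}\,
    (|\Delta_{\underline Y}(r)|\wedge y)
    =\pr\{D\le y\}\int_{x<0}\mean[(|x|-S)^+\wedge y]\,\Pi(\dd x).
  \]
  By \eqref{eq:S}, the last term of $V$ contributes at most $32\,ay$.
  Adding the three bounds gives \eqref{eq:D}.
\end{proof}

\end{document}
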